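\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The local limit theorem for hidden words]
{The local limit theorem for hidden word counts\\ via a lifting to nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_n$ be the number of occurrences of a fixed word $w$ as a subsequence of a text made of $n$ i.i.d.\ letters. Flajolet, Guivarc'h, Szpankowski and Vall\'ee showed that $Z_n$ is asymptotically normal. We determine its point probabilities. If $w$ is not a power of a letter, we prove that
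$$\sigma_n\,\PP(Z_n=k)=\rho_w(k)\,\varphi\big((k-\mu_n)/\sigma_n\big)+O(n^{-1/2})$$
uniformly in $k$, where $\mu_n,\sigma_n^2$ are the mean and the variance and $\varphi$ is the Gaussian density. The factor $\rho_w$ is periodic, does not depend on $n$ or on the letter probabilities, and is computed in a finite group of matrices. It equals $1$ for all Lyndon words. It is non-constant for all the words $a^iba^j$ with $i,j\geq1$, so the classical local limit theorem fails for them. For powers of a letter of length at least two, no formula of this kind holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Fix a finite alphabet $\A$ with at least two letters, and let $X_1,X_2,\ldots$ be independent random letters with $\PP(X_i=a)=p_a>0$ for every $a\in\A$. Given a word $w=w_1\cdots w_m$, the number of its \emph{hidden} occurrences in the text $X_1\cdots X_n$ is
$$Z_n=\#\{1\leq i_1<\cdots<i_m\leq n:\ X_{i_1}\cdots X_{i_m}=w\}.$$
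Its mean $\mu_n$ is of order $n^m$, its standard deviation $\sigma_n$ is of order $n^{m-1/2}$, and $(Z_n-\mu_n)/\sigma_n$ is asymptotically normal \cite{FGSV,FSV}. When $w$ is a single letter, the de~Moivre--Laplace theorem gives the much finer information
\begin{equation}\label{eq.classical}
 \sup_{k\in\Z}\Big|\sigma_n\,\PP(Z_n=k)-\varphi\Big(\frac{k-\mu_n}{\sigma_n}\Big)\Big|\longrightarrow0,
 \qquad \varphi(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}.
\end{equation}
We refer to \eqref{eq.classical} as the \emph{classical local limit theorem}.

For longer words \eqref{eq.classical} may fail, in at least two ways. If $w=a^m$ with $m\geq2$, then $Z_n$ takes at most $n+1$ values, so that $\sigma_n\max_k\PP(Z_n=k)\to\infty$. A subtler obstruction appears for $w=aba$. Writing $\#y$ for the number of hidden occurrences of $y$, one has in every text
\begin{equation}\label{eq.aba}
 \#aba=(\#a-1)\,\#ab-2\,\#aab,
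\end{equation}
and so $\#aba$ is odd only if $\#a$ is even and $\#ab$ is odd.\medskip

Our purpose is to solve the local limit problem for every word. We show that the two examples above display all that can go wrong: unless $w$ is a power of a letter, \eqref{eq.classical} becomes true once $\varphi$ is multiplied by a periodic function of $k$. The difficulty is that a change of one letter typically moves $Z_n$ by about $n^{m-1}$, whereas we have to resolve its law at scale $1$.

The periodic function is obtained by lifting $Z_n$ to a random walk on a group. Let $E_{i,j}$ ($0\leq i,j\leq m$) be the matrix units of order $m+1$, and set
\begin{equation}\label{eq.Na}
 N_a=\sum_{i:\,w_i=a}E_{i-1,i}\qquad(a\in\A).
\end{equation}
Then $Z_n$ is the corner entry, in position $(0,m)$, of $(I+N_{X_1})\cdots(I+N_{X_n})$. We denote by $\Gamma_w$ the nilpotent group generated by the matrices $I+N_a$. A matrix $I+qE_{0,m}$ in $\Gamma_w$ adds exactly $q$ to the corner entry, wherever it is inserted in such a product. We shall prove that a matrix of this form with $q\geq1$ exists whenever $w$ contains two different letters, and that all the arithmetic of $Z_n$ takes place modulo $q$.

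\begin{ex}\label{ex.intro}
Let $A=I+N_a$, $B=I+N_b$ and $(x,y)=xyx^{-1}y^{-1}$. For $w=aba$ one has $(A,(A,B))=I-2E_{0,3}$. Modulo $2$, the matrices $A,B$ generate the dihedral group
$$\{I,\ A,\ B,\ AB,\ BA,\ ABA,\ BAB,\ ABAB\},$$
and only $ABA$ and $ABAB$ have an odd corner entry. This suggests that even values of $Z_n$ are three times as likely as the neighbouring odd values.

For $w=abba$ all commutators of length four are trivial. Nevertheless the shorter commutator $(A,(A,B))$ equals $I+E_{0,4}$, and no bias should be expected.
\end{ex}

Both predictions are confirmed by our main result.

\begin{thm}\label{thm.main}
Let $w$ be a word of length $m$ containing at least two different letters. Then $\Gamma_w$ contains $I+qE_{0,m}$ for some integer $q\geq1$. Take the least such $q$, let $G_w$ be the finite group obtained by reducing $\Gamma_w$ modulo $q$, and set
\begin{equation}\label{eq.rho}
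 \rho_w(k)=q\cdot\frac{\#\{g\in G_w:\ g_{0,m}\equiv k \bmod q\}}{\#G_w}\qquad(k\in\Z).
\end{equation}
Then, uniformly for $k\in\Z$,
\begin{equation}\label{eq.main}
 \sigma_n\,\PP(Z_n=k)=\rho_w(k)\,\varphi\Big(\frac{k-\mu_n}{\sigma_n}\Big)+O(n^{-1/2}).
\end{equation}
In particular:
\begin{itemize}
 \item[(i)] the classical local limit theorem holds if and only if $\rho_w\equiv1$, a condition which depends on $w$ alone;
 \item[(ii)] $\max_k\PP(Z_n=k)\sim(\max\rho_w)/(\sqrt{2\pi}\,\sigma_n)$, which is of order $n^{-m+1/2}$.
\end{itemize}
\end{thm}

The analytic part of the proof applies to integer-valued asymmetric $U$-statistics over a finite alphabet, and we present it in that generality (Theorem \ref{thm.general} and Remark \ref{rem.generic}). The function $\rho_w$ is found by a finite computation, but we do not have a combinatorial description of all the words with $\rho_w\equiv1$. We do not treat patterns with restrictions on the gaps $i_{j+1}-i_j$.\bigskip

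Let us place these results in the literature. Hidden words in random texts were analysed by Flajolet, Guivarc'h, Szpankowski, Vall\'ee \cite{FGSV} and by Flajolet, Szpankowski, Vall\'ee \cite{FSV}; see also Jacquet, Szpankowski \cite[Chapter 5]{JS}. A local limit law is obtained in \cite{FSV} when \emph{all} the gaps are bounded and the pattern is primitive. In that case, as for occurrences in consecutive positions (Bender, Kochman \cite{BK}), the count is an additive functional of a finite Markov chain. For unrestricted gaps the sharpest general result known to us is the Berry--Esseen bound of Janson \cite{Janson}, which describes the law of $Z_n$ only on intervals much longer than $n^{m-1}$. As far as we know, the point probabilities have remained undetermined beyond patterns of length two. These are closely related to inversions, for which see Canfield, Janson, Zeilberger \cite{CJZ}. Growing patterns are considered by Janson, Szpankowski \cite{JanSz}, and joint fluctuations by Even-Zohar, Lakrec, Tessler \cite{ELT}. Menon, Singh \cite{MS} count the binary texts with exactly $k$ occurrences of $w$ for $k\leq4$; formula \eqref{eq.main} estimates the same numbers for typical $k$.

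Local limit theorems for other polynomial counts are due to Gilmer, Kopparty \cite{GK}, Berkowitz \cite{Ber} and Sah, Sawhney \cite{SS}, for subgraphs of random graphs. Berkowitz, Sah, Sawhney \cite{BSS} found that the classical statement fails for arithmetic progressions. See also Schein \cite{Schein} on microscopic probabilities for $U$-statistics and permutations. From \cite{Ber} we borrow the device of expanding the nonlinear part of a phase to a high order.

For random walks on nilpotent groups we mention the local limit theorems of Diaconis, Hough \cite{DH}, Hough \cite{Hough} and B\'enard, Breuillard \cite{BB}. They concern points or bounded subsets of the group, while the event $Z_n=k$ corresponds to an unbounded hypersurface. We do not use their statements, but our exchanges of blocks are akin to the rearrangements of increments in those papers. The comparison of an operator norm with the word length of a central element (Lemma \ref{lem.large}) is in the spirit of Diaconis, Saloff-Coste \cite{DSC}. Products of the matrices $I+N_a$ are known as generalized Parikh matrices \cite{Ser}. Our main algebraic input is a theorem of Duchamp, Thibon \cite{DT}.\bigskip

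Section \ref{sec.general} proves the general local limit theorem under two algebraic hypotheses. In Section \ref{sec.recalls} we recall the Duchamp--Thibon theorem and verify one of the hypotheses for words. The other is delicate for palindromes of even length, which are the subject of Section \ref{sec.pal}. Theorem \ref{thm.main} is deduced in Section \ref{sec.main}, and $\rho_w$ is computed for several families in Section \ref{sec.examples}. One estimate of a classical type is deferred to the Appendix.

\section{A general Fourier argument for obtaining local limit theorems}\label{sec.general}

Fix $m\geq2$. Let $\RR$ be the algebra of real noncommutative polynomials in the letters of $\A$, in which all words of length greater than $m$ are set equal to zero. We give $\RR$ the scalar product for which the remaining words are orthonormal, and we put $p=\sum_ap_a\,a\in\RR$. A \emph{Lie monomial} of degree $r$ is a bracket $[a_1,[a_2,\ldots,[a_{r-1},a_r]\ldots]]$ of letters. A \emph{Lie polynomial} of degree $r$ is an integer combination of Lie monomials of degree $r$.

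Let $F$ be the free group on $\A$, with lower central series $F=F_1\supset F_2\supset\cdots$. A \emph{text} is an element of $F$ written without inverses. The Magnus homomorphism $M$, from $F$ to the units of $\RR$, is defined by $M(a)=1+a$. Its values have integer coefficients, and for a text $x$ the coefficient $\ip{y}{M(x)}$ is the number of hidden occurrences of $y$ in $x$. We use the following standard facts \cite[Chapter 5]{MKS}.
\begin{itemize}
 \item[(M1)] If $g\in F_r$, then $M(g)=1+\ell+(\text{terms of degree}>r)$, where $\ell$ is a Lie polynomial of degree $r$. For the commutator $(a_1,(a_2,\ldots,(a_{r-1},a_r)\ldots))$, $\ell$ is the corresponding Lie monomial.
 \item[(M2)] For an integer $T\geq1$, the endomorphism of $F$ sending each letter $a$ to $a^T$ acts on $F_r/F_{r+1}$ by raising to the power $T^r$.
\end{itemize}

A \emph{kernel} is an integer combination $h=\sum h(a_1,\ldots,a_m)\,a_1\cdots a_m$ of words of length $m$. In this section we set $Z(g)=\ip{h}{M(g)}$ for $g\in F$, and
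$$Z_n=Z(X_1\cdots X_n)=\sum_{i_1<\cdots<i_m}h(X_{i_1},\ldots,X_{i_m}),$$
with mean $\mu_n$ and variance $\sigma_n^2$. Hidden words correspond to $h=w$.

\begin{defi}[Shifts and profiles]
Let $q\in\Z$. An element $z\in F$ is a \emph{$q$-shift} if
$$Z(xzy)=Z(xy)+q\qquad\text{for all }x,y\in F.$$
The \emph{profile} of a homogeneous element $\ell\in\RR$ is the polynomial
$$f_\ell(t)=\ip{h}{e^{tp}\,\ell\,e^{(1-t)p}}.$$
\end{defi}

The profile is linear in $\ell$, and
\begin{equation}\label{eq.deriv}
 f_\ell'=f_{[p,\ell]}.
\end{equation}
Its role is the following. Suppose that two texts $u,v$ of equal length satisfy $M(v)-M(u)=\ell+\cdots$, with $\ell$ of degree $r$. Replacing $u$ by $v$ near position $tn$ of a typical text changes $Z_n$ by about $n^{r'}f_\ell(t)$, where $r'=m-r$. Exchanging a copy of $u$ with a copy of $v$ at distance $L$ then changes $Z_n$ by about $\pm Ln^{m-r-1}f_\ell'(t)$. By varying $r$ and $L$ we reach the intermediate scales, and a shift will take care of the smallest ones. This leads to the next definition.

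\begin{defi}[Admissible kernel]\label{def.adm}
Let $q\geq1$. A kernel is \emph{admissible with modulus $q$} if there is an integer $d$, with $2m/3<d\leq m$, such that:
\begin{itemize}
 \item[(A.1)] $F_d$ contains a $q$-shift, and every element of $F_{d+1}$ is a $0$-shift;
 \item[(A.2)] for each $r=1,\ldots,d-1$, some Lie polynomial of degree $r$ has a non-constant profile; for $r=1$ we require it to be a difference $a-b$ of two letters.
\end{itemize}
\end{defi}
Note that necessarily $d\geq2$.

\begin{rem}\label{rem.generic}
\emph{A kernel is admissible, with some modulus, as soon as}
$$a\longmapsto\sum_{i=1}^m(-1)^i\binom{m-1}{i-1}\,\E\big[h(X_1,\ldots,X_m)\,\big|\,X_i=a\big]$$
\emph{is non-constant on $\A$.} Indeed, this sum is $\pm\ip{h}{(\ad p)^{m-1}a}$. By \eqref{eq.deriv}, some $f_{a-b}$ has degree exactly $m-1$, and the profile of $(\ad p)^{r-1}(a-b)$ has degree exactly $m-r$. The latter element is a real combination of Lie monomials, which gives (A.2) with $d=m$. Taking $r=m$, we also find a Lie monomial $\ell$ of degree $m$ with $\ip{h}{\ell}\neq0$. By (M1) the corresponding commutator is an $\ip{h}{\ell}$-shift, and $M(F_{m+1})=\{1\}$. Passing to the inverse if necessary, we get (A.1).
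\end{rem}

\begin{thm}\label{thm.general}
If $h$ is admissible with modulus $q$, then $\sigma_n\asymp n^{m-1/2}$ and, uniformly for $k\in\Z$,
$$\sigma_n\,\PP(Z_n=k)=q\,\PP(Z_n\equiv k \bmod q)\;\varphi\Big(\frac{k-\mu_n}{\sigma_n}\Big)+O(n^{-1/2}).$$
\end{thm}

For the rest of the section $h$ is admissible with modulus $q$, and $n$ is large. The positive constants $c,C$ and the implied constants do not depend on $n$, on $k$ or on the frequency. We call \emph{negligible} a quantity which is $O(n^{-B})$ for every $B$. We write
$$\e(x)=e^{2\pi\ii x},\qquad \chi_n(\theta)=\E\,\e(\theta Z_n),$$
and we estimate $\chi_n(j/q+\beta)$, for $j\in\Z$, in three ranges of $\beta$. The first lemma is proved in the Appendix.

\begin{lem}\label{lem.gauss}
One has $\sigma_n\asymp n^{m-1/2}$. If $W=(Z_n-\mu_n)/\sigma_n$, then for every fixed $C_0$
$$\int_{|t|\leq C_0n^{0.2}}\big|\E e^{\ii tW}-e^{-t^2/2}\big|\dd t=O(n^{-1/2}).$$
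\end{lem}

Let $G$ be the finite group obtained by reducing the coefficients of $M(F)$ modulo $q$. The images of the texts $X_1\cdots X_s$ form an irreducible Markov chain on $G$, with uniform stationary law. Let $\tau$ be its period. The length of a text modulo $\tau$ depends only on its image, and this defines a homomorphism $G\to\Z/\tau\Z$. Let $G^{(s)}$ be the fibre over the class of $s$. These fibres are the cyclic classes of the chain. By the convergence theorem for finite chains, in total variation,
\begin{equation}\label{eq.mix}
 \text{the image of $X_1\cdots X_s$ is within $O(e^{-cs})$ of being uniform on $G^{(s)}$.}
\end{equation}

\begin{lem}[Small frequencies]\label{lem.small}
If $|\beta|\leq n^{0.7-m}$, then
$$\chi_n(j/q+\beta)=\chi_n(j/q)\,\chi_n(\beta)+O(1/n).$$
\end{lem}

\begin{proof}
The variable $\psi=\e(jZ_n/q)$ is a function of the image of the text in $G$. Let $\bar\psi$ be the average of this function over $G^{(n)}$, and let $s=\lceil\log^2n\rceil$. By \eqref{eq.mix}, given all the letters outside a block of $s$ consecutive positions, the image of the text is within $O(e^{-cs})$ of being uniform on $G^{(n)}$. Hence
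\begin{equation}\label{eq.decor}
 \E[(\psi-\bar\psi)Y]\ \text{ is negligible}
\end{equation}
whenever $|Y|\leq1$ and $Y$ does not depend on the letters in some such block.

Choose four disjoint blocks of length $s$, with contents $x_1,\ldots,x_4$, and fix a letter $a$. For $\epsilon\in[0,1]^4$, replace the factor $M(x_i)$ in $Z_n=\ip{h}{M(X_1\cdots X_n)}$ by $\epsilon_iM(x_i)+(1-\epsilon_i)M(a^s)$, and call the result $V(\epsilon)$. The element $M(x_i)-M(a^s)$ has no constant term. Therefore, for nonempty $S\subset\{1,2,3,4\}$, the mixed derivative in the variables of $S$ satisfies
$$\beta\,\partial_SV=O\big(|\beta|\,s^{|S|}n^{m-|S|}\big)=O(n^{-|S|/4}).$$
By the chain rule, $\partial_1\partial_2\partial_3\partial_4\,\e(\beta V)=O(1/n)$. Integrating over the cube, we see that the alternating sum of $\e(\beta V)$ over the sixteen vertices is $O(1/n)$.

The vertex $(1,1,1,1)$ gives $\e(\beta Z_n)$, and \eqref{eq.decor} applies to the value at each of the other vertices. Thus $\E[(\psi-\bar\psi)\e(\beta Z_n)]=O(1/n)$. Finally, $\chi_n(j/q)-\bar\psi$ is negligible, by \eqref{eq.decor} with $Y=1$.
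\end{proof}

For the intermediate frequencies we need suitable pairs of texts. We build them by a recursion familiar from the positive laws of nilpotent groups \cite{NT}.

\begin{lem}\label{lem.pairs}
Let $1\leq r\leq d-1$. There are texts $u\neq v$ of equal length such that $D=M(v)-M(u)$ has all its coefficients divisible by $q$, and
$$D=\ell+(\text{terms of degree}>r),$$
where $\ell$ is homogeneous of degree $r$ and has a non-constant profile.
\end{lem}

\begin{proof}
Say that a homogeneous $\ell$ is \emph{realized} by the texts $u,v$ if they have equal length and $D=M(v)-M(u)$ equals $\ell$ up to terms of higher degree. The realized elements of a given degree form an additive group, as one sees by concatenating two pairs and by interchanging $u$ and $v$. The elements $a-b$ and $[a,b]$ are realized by $b,a$ and by $ba,ab$ respectively.

Let $u,v$ realize $\ell$, and let $x$ be a text, possibly empty. Then
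$$M(uxv)-M(vxu)=M(ux)D-DM(xu)=[\bar u+\bar x,\ell]+(\text{terms of higher degree}),$$
where the bar denotes the sum of the letters. Comparing $x=a$ with the empty text, we find that $[a,\ell]$ is realized. Hence all Lie polynomials of degree at least $2$ are realized.

Now let $u,v$ realize the Lie polynomial given by (A.2), and replace them by their powers of exponent $\#G$. This multiplies $\ell$ by $\#G$, and makes both $M(u)$ and $M(v)$ congruent to $1$ modulo $q$. Since $\ell\neq0$, the two texts differ.
\end{proof}

\begin{lem}[Intermediate frequencies]\label{lem.mid}
If $n^{0.7-m}\leq|\beta|\leq n^{d-m-0.01}$, then $\chi_n(j/q+\beta)$ is negligible.
\end{lem}

\begin{proof}
The intervals $[n^{r-m-0.3},n^{r-m+0.99}]$, with $1\leq r\leq d-1$, cover the given range. So there is such an $r$ for which
$$\eta:=|\beta|\,n^{m-r-1}\in[n^{-1.3},\,n^{-0.01}].$$
Take $u,v,D,\ell$ from Lemma \ref{lem.pairs}, let $\lambda$ be the length of $u$, and fix $t_0\in(0,1)$ with $\kappa:=f_\ell'(t_0)\neq0$. All the terms $o(\cdot)$ below are uniform in $\beta$.\medskip

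\emph{Step 1: parameters.} Set
$$L=\Big\lfloor\min\Big\{n^{0.99},\frac1{8|\kappa|\eta}\Big\}\Big\rfloor,\qquad
\delta=|\kappa|\eta L\leq\frac18,\qquad K=\lceil\delta^{-2}\log^2n\rceil.$$
If $\eta\geq n^{-0.99}$, then $L\geq cn^{0.01}$, $\delta\geq c$ and $K=O(\log^2n)$. Otherwise $L\geq cn^{0.99}$ and $K=O(\eta^{-2}n^{-1.98}\log^2n)$, which gives $K=O(n^{0.62}\log^2n)$ and $K^2\eta=O(n^{-0.06}\log^4n)$. In both cases
\begin{equation}\label{eq.param}
 cn^{0.01}\leq L=o(n),\qquad K=o(L),\qquad K^2\eta=O(n^{-0.005}).
\end{equation}

\emph{Step 2: conditioning.} Let $J_1,\ldots,J_K$ be consecutive blocks of $\lambda$ positions, starting at $\lfloor t_0n\rfloor$, and let $J_i'=J_i+L$. These $2K$ blocks are disjoint and contained in $[1,n]$. Call $i$ \emph{active} if $J_i,J_i'$ contain either $v,u$ in this order, in which case we put $\epsilon_i=0$, or $u,v$, in which case we put $\epsilon_i=1$.

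Two texts of length $n$ are in the same \emph{class} if they have the same active indices and agree outside the corresponding blocks. All the texts in a class are equally likely. So, conditionally on the class, the $\epsilon_i$ are independent fair bits.

A class is \emph{good} if it has at least $cK$ active indices and contains a text in which every factor of length at least $L$ has letter frequencies within $L^{-1/4}$ of the $p_a$. The indices are active independently, with a fixed positive probability, and $K\geq\log^2n$. By Hoeffding's inequality, if $c$ is small enough, the classes which are not good have negligible total probability.

From now on we fix a good class, and we let $x$ be its text with all $\epsilon_i=0$. Two texts in the class differ in at most $2\lambda K=o(L)$ places. Hence
\begin{equation}\label{eq.freq}
 \text{every factor of $x$ of length at least $L$ has letter frequencies $p_a+o(1)$.}
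\end{equation}

\emph{Step 3: expansion.} For active $i$, the blocks $J_i$ and $J_i'$ contribute the factors $M(v)-\epsilon_iD$ and $M(u)+\epsilon_iD$ to $M(X_1\cdots X_n)$. Expanding the product, we get
$$Z_n=Z(x)+\sum_{i\text{ active}}\epsilon_i\Delta_i+R(\epsilon),$$
where $R$ collects the terms with at least two factors $D$. There are at most $(2K)^s$ terms with $s$ factors $D$. Each has a coefficient $O(n^{m-rs})$, and they vanish for $s>m$. Thus $R$ has degree at most $m$, and the sum of the absolute values of the coefficients of $\beta R$ is
\begin{equation}\label{eq.R}
 O(|\beta|K^2n^{m-2r})=O(K^2\eta)=O(n^{-0.005}).
\end{equation}
Moreover $Z_n\equiv Z(x)\bmod q$ on the whole class, since $q$ divides $D$.\medskip

\emph{Step 4: the linear coefficients.} For active $i$, write $x=x_1\,v\,x_2\,u\,x_3$, where the displayed $v,u$ occupy $J_i,J_i'$. Then
$$\Delta_i=\ip{h}{M(x_1)\,H\,M(x_3)},\qquad H=M(vx_2)\,D-D\,M(x_2u).$$
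The texts $vx_2$ and $x_2u$ have length $L$. The element $H$ has no terms of degree at most $r$. Its component of degree $r+1$ is $L[p,\ell]+o(L)$, by \eqref{eq.freq}. For $s\geq2$, its component of degree $r+s$ is $O(L^s)$, and this contributes $O(L^sn^{m-r-s})=o(Ln^{m-r-1})$ to $\Delta_i$.

Next, $x_1$ has length $t_0n+o(n)$. Cut it into pieces of length between $L$ and $2L$. Only $O(Ln^{s-1})$ of the $s$-tuples of positions meet some piece twice. So, by \eqref{eq.freq}, the component of degree $s$ of $M(x_1)$ is $(t_0np)^s/s!+o(n^s)$. The same holds for $x_3$, with $1-t_0$ in place of $t_0$. By \eqref{eq.deriv} we obtain
$$\Delta_i=Ln^{m-r-1}\big(f_{[p,\ell]}(t_0)+o(1)\big)=Ln^{m-r-1}(\kappa+o(1)).$$
Consequently $\delta/2\leq|\beta\Delta_i|\leq1/4$, and
\begin{equation}\label{eq.cos}
 |\E\,\e(\beta\Delta_i\epsilon_i)|=|\cos(\pi\beta\Delta_i)|\leq e^{-c\delta^2}.
\end{equation}

\emph{Step 5: conclusion.} Fix an integer $\nu\geq1$. By \eqref{eq.R},
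$$\e(\beta R)=\sum_{s<\nu}\frac{(2\pi\ii\beta R)^s}{s!}+O(n^{-0.005\,\nu}).$$
The sum is a combination of monomials, each involving at most $m\nu$ of the $\epsilon_i$, and the absolute values of its coefficients have a bounded sum. Multiply one of these monomials by $\e(\beta\sum\epsilon_i\Delta_i)$, and apply \eqref{eq.cos} to the variables which do not occur in it. The expectation has modulus at most $\exp(-c\delta^2(cK-m\nu))$. This is negligible, because $\delta^2K\geq\log^2n$.

Since $\e(jZ_n/q)$ is constant on the class, the conditional expectation of $\e((j/q+\beta)Z_n)$ is $O(n^{-0.005\,\nu})$, uniformly over the good classes. As $\nu$ is arbitrary, the lemma follows.
\end{proof}

In the last range we use (A.1). Here $\|\cdot\|_\Z$ is the distance to the nearest integer.

\begin{lem}[Large frequencies]\label{lem.large}
If $\|q\theta\|_\Z\geq n^{-d/2+1/4}$, then $\chi_n(\theta)$ is negligible.
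\end{lem}

\begin{proof}
The $0$-shifts form a normal subgroup of $F$ containing $\ker M$ and $F_{d+1}$. Let $\Gamma$ be the quotient; the function $Z$ is well defined on it. Let $z\in F_d$ be a $q$-shift. Every commutator $(z,g)$ is a $0$-shift, so $z$ is central in $\Gamma$.

Consider the Hilbert space of the functions $\xi:\Gamma\to\mathbb{C}$ such that
$$\xi(zg)=\e(q\theta)\,\xi(g)\quad\text{for all }g,\qquad \|\xi\|^2:=\sum_{g\in\Gamma/\langle z\rangle}|\xi(g)|^2<\infty.$$
Right translations define a unitary representation $\varpi$ of $F$ on this space, and $\varpi(z)$ is the scalar $\e(q\theta)$. Set $P=\sum_ap_a\varpi(a)$.

Let $\Phi$ be equal to $\e(\theta Z)$ on the $\langle z\rangle$-cosets of the texts of length $n$, and to $0$ elsewhere. On these texts $M$ takes at most $n^C$ values, so that $\|\Phi\|\leq n^C$. Since $\chi_n(\theta)=(P^n\Phi)(1)$, we have
\begin{equation}\label{eq.norm}
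 |\chi_n(\theta)|\leq n^C\,\|P^n\|.
\end{equation}

Put $\alpha=\|q\theta\|_\Z$, and let $T\geq1$ be the largest integer with $\alpha T^d\leq1/2$. Then $\alpha T^d>2^{-d-1}$ and $T\leq n^{1/2-1/(4d)}$. Write $z$ as a product of $s$ letters and inverses of letters. The exponents add up to zero, since $d\geq2$. Let $z_T$ be obtained from this product by replacing every letter $a$ with $a^T$. By (M2), $\varpi(z_T)$ is the scalar $\e(q\theta T^d)=\e(\pm\alpha T^d)$, whose distance from $1$ is at least $c$.

Take a unit vector $\xi$, and set $\xi_t=P^t\xi$ and
$$b_t=\|\xi_t\|^2-\|\xi_{t+1}\|^2=\sum_ap_a\,\|\varpi(a)\xi_t-\xi_{t+1}\|^2.$$
For every letter $a$ we thus have
$$\|\varpi(a)\xi_t-\xi_{t+1}\|=\|\varpi(a^{-1})\xi_{t+1}-\xi_t\|\leq C\sqrt{b_t}.$$
Apply the $sT$ factors of $z_T$ to $\xi_{sT}$, one at a time. Up to the error just estimated, a letter raises the index by one and an inverse lowers it by one. The index stays in $[0,2sT]$, it returns to $sT$, and it crosses each edge $\{t,t+1\}$ at most $s$ times. By unitarity and the triangle and Cauchy--Schwarz inequalities,
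$$c\,\|\xi_{sT}\|\leq\|\varpi(z_T)\xi_{sT}-\xi_{sT}\|\leq C\sum_{t<2sT}\sqrt{b_t}\leq C\sqrt{T\,(1-\|\xi_{2sT}\|^2)}.$$
As $\|\xi_{2sT}\|\leq\|\xi_{sT}\|$, this forces $\|\xi_{2sT}\|^2\leq1-c/T$. Hence $\|P^{2sT}\|^2\leq1-c/T$, and
$$\|P^n\|\leq\exp(-cn/T^2)\leq\exp(-cn^{1/(2d)}).$$
We conclude by \eqref{eq.norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
By Fourier inversion,
$$\PP(Z_n=k)=\sum_{j=0}^{q-1}\e(-jk/q)\int_{|\beta|\leq1/(2q)}\chi_n(j/q+\beta)\,\e(-\beta k)\dd\beta.$$
Since $3d\geq2m+1$, we have $d-m-0.01>-d/2+1/4$. Therefore Lemmas \ref{lem.mid} and \ref{lem.large} together show that the range $|\beta|>n^{0.7-m}$ gives a negligible contribution. On the remaining range we use Lemma \ref{lem.small} and the identity
$$\sum_{j=0}^{q-1}\e(-jk/q)\,\chi_n(j/q)=q\,\PP(Z_n\equiv k\bmod q).$$
Substitute $t=2\pi\sigma_n\beta$, and put $t_n=2\pi\sigma_nn^{0.7-m}\asymp n^{0.2}$. We get
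$$\sigma_n\PP(Z_n=k)=\frac{q\,\PP(Z_n\equiv k\bmod q)}{2\pi}\int_{|t|\leq t_n}\E e^{\ii tW}\,e^{-\ii t(k-\mu_n)/\sigma_n}\dd t+O(n^{-0.8}).$$
By Lemma \ref{lem.gauss}, the integral equals $2\pi\,\varphi((k-\mu_n)/\sigma_n)+O(n^{-1/2})$.
\end{proof}

\section{Recalls on Lie polynomials, and the profiles of a word}\label{sec.recalls}

From here to the end of Section \ref{sec.examples}, the kernel is a single word $w=w_1\cdots w_m$ which is not a power of a letter. Let $U$ be the algebra homomorphism from $\RR$ to the matrices of order $m+1$ given by $U(a)=N_a$; see \eqref{eq.Na}. Its values are upper triangular, and
\begin{equation}\label{eq.U}
 U(x)_{i,j}=\ip{w_{i+1}\cdots w_j}{x}\qquad(x\in\RR,\ 0\leq i\leq j\leq m).
\end{equation}
Thus $\Gamma_w=U(M(F))$, and $Z(g)$ is the corner entry of $U(M(g))$. In particular,
\begin{equation}\label{eq.shift}
 \text{if $U(M(z))=I+qE_{0,m}$, then $z$ is a $q$-shift.}
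\end{equation}

A nonempty word is \emph{supported} if it has a non-zero coefficient in some Lie polynomial. These words are known; see also Michos \cite{Michos} for another proof.

\begin{thm}[Duchamp, Thibon \cite{DT}]\label{thm.DT}
A nonempty word is supported if and only if it is neither a power $a^j$ of a letter with $j\geq2$, nor a palindrome of even length.
\end{thm}

\begin{prop}\label{prop.profile}
If $w$ has a supported factor of length $d\geq2$, then \emph{(A.2)} holds.
\end{prop}

\begin{proof}
For a word $y$, let $p(y)$ be the product of the probabilities of its letters. Let $\ell$ be homogeneous of degree $r$, and set $y_i=w_{i+1}\cdots w_{i+r}$. By definition,
$$f_\ell(t)=\frac{p(w)}{(m-r)!}\sum_{i=0}^{m-r}\frac{\ip{y_i}{\ell}}{p(y_i)}\binom{m-r}{i}t^i(1-t)^{m-r-i}.$$
The Bernstein polynomials are linearly independent and add up to $1$. So $f_\ell$ is constant if and only if $\ip{y_i}{\ell}/p(y_i)$ does not depend on $i$. For $r=1$, take $\ell=a-b$, where $a\neq b$ both occur in $w$. Then these ratios take both signs, and $f_\ell$ is non-constant.

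By hypothesis and \eqref{eq.U}, there is a Lie monomial $\ell_d$ of degree $d$ with $U(\ell_d)\neq0$. Write successively $\ell_{r+1}=[a_r,\ell_r]$, where $a_r$ is a letter and $\ell_r$ is a Lie monomial of degree $r$. Then $U(\ell_r)\neq0$ for every $r\leq d$.

Suppose that $f_{\ell_r}$ is constant for some $2\leq r\leq d-1$. One of the numbers $\ip{y_i}{\ell_r}$ is non-zero, hence so are all of them. The words occurring in a Lie monomial are rearrangements of each other, and so the same is true of the $y_i$. It follows that $w_i=w_{i+r}$ for $1\leq i\leq m-r$, and that the $\ip{y_i}{\ell_r}$ have a common value $\omega$. But then
$$\ip{w_i\cdots w_{i+r}}{[a_r,\ell_r]}=\omega\,\big(\mathbf 1_{\{w_i=a_r\}}-\mathbf 1_{\{w_{i+r}=a_r\}}\big)=0\qquad(1\leq i\leq m-r).$$
This says that $U(\ell_{r+1})=0$, a contradiction.
\end{proof}

\section{A shift for palindromes of even length}\label{sec.pal}

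If $w$ is supported, a commutator of length $m$ gives a non-zero shift at once. If $w$ is a palindrome of even length, Theorem \ref{thm.DT} says that
\begin{equation}\label{eq.kill}
 \text{$U$ vanishes on all Lie polynomials of degree $m$,}
\end{equation}
and commutators of length $m$ are of no use. We turn to commutators of length $m-1$ and to the second term of their Magnus expansion, which detects the doubled letter at the centre of $w$.

Let $x\mapsto\widehat x$ be the algebra endomorphism of $\RR$ defined on the letters by
$$\widehat a=\log(1+a)=a-\tfrac12a^2+\cdots.$$
If $\ell$ is homogeneous of degree $r$ and $y$ is a word of length $r+1\leq m$, then
\begin{equation}\label{eq.contract}
 \ip{y}{\widehat\ell\,}=-\frac12\sum_{i:\,y_i=y_{i+1}}\ip{y_1\cdots y_{i-1}y_{i+1}\cdots y_{r+1}}{\ell},
\end{equation}
where now $y_i$ is the $i$-th letter of $y$. We denote by $y'$ and $y''$ the words obtained by deleting the last and the first letter of $y$, respectively.

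\begin{lem}\label{lem.pal}
Let $y$ be a palindrome of even length $|y|\leq m$ which is not a power of a letter. There is a Lie polynomial $\ell$ of degree $|y|-1$ such that
$$\ip{y}{\widehat\ell\,}\neq0,\qquad\ip{y'}{\widehat\ell\,}=\ip{y''}{\widehat\ell\,}=0.$$
\end{lem}

\begin{proof}
We argue by induction on $|y|$. Write $y=a^sva^s$, where $s\geq1$ and $v$ is a nonempty palindrome of even length which does not begin with $a$.

Suppose first that $v=b^t$ for a letter $b$, so that $t\geq2$. The word $a^sb^{t-1}a^s$ has odd length and is not a power of a letter. By Theorem \ref{thm.DT} it occurs in a Lie monomial $\ell$. Every word occurring in $\ell$ contains the letter $a$ exactly $2s$ times. Hence no word obtained from $y$ by deleting an $a$ occurs in $\ell$; this applies in particular to $y'$ and $y''$. By \eqref{eq.contract},
$$\ip{y}{\widehat\ell\,}=-\frac{t-1}2\,\ip{a^sb^{t-1}a^s}{\ell}\neq0.$$

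Suppose now that $v$ is not a power of a letter. Let $\ell_0$ be given for $v$ by the induction hypothesis, and set $\ell=(\ad a)^{2s}\ell_0$. Then
$$\widehat\ell=\sum_{j=0}^{2s}(-1)^j\binom{2s}{j}\,\widehat a^{\,j}\;\widehat{\ell_0}\;\widehat a^{\,2s-j},$$
and $\widehat a^{\,j}$ is $a^j$ plus a combination of higher powers of $a$. The word $y$ begins with exactly $s$ letters $a$ and ends with exactly $s$ letters $a$. So it can only arise from the term $j=s$, with both outer factors contributing $a^s$. Thus
$$\ip{y}{\widehat\ell\,}=(-1)^s\binom{2s}{s}\ip{v}{\widehat{\ell_0}}\neq0.$$
For $y'$ to arise we would need $j\leq s$ and $2s-j\leq s-1$, which is impossible. The case of $y''$ is symmetric.
\end{proof}

\begin{prop}\label{prop.pal}
If $w$ is a palindrome of even length, there is $z\in F_{m-1}$ such that $U(M(z))=I+qE_{0,m}$, with $q$ a non-zero integer.
\end{prop}

\begin{proof}
Here $m\geq4$. Take $\ell$ from Lemma \ref{lem.pal} with $y=w$. All the terms of $\widehat\ell$ have degree at least $m-1$, so \eqref{eq.U} gives $U(\widehat\ell\,)=qE_{0,m}$, where $q=\ip{w}{\widehat\ell\,}\neq0$.

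Write $\ell=\sum_ic_i\ell_i$, with $c_i\in\Z$ and $\ell_i$ Lie monomials, and let $z_i\in F_{m-1}$ be the corresponding commutators. We have $M(a)=\exp\widehat a$. By the Campbell--Baker--Hausdorff formula, $\log M(z_i)$ is the sum of $\widehat{\ell_i}$ and of a rational combination of brackets of at least $m$ elements $\widehat a$. In $\RR$, this combination reduces to a rational multiple of a Lie polynomial of degree $m$, on which $U$ vanishes by \eqref{eq.kill}.

Since $2(m-1)>m$, the product of two elements without terms of degree less than $m-1$ is zero. Hence $z=\prod_iz_i^{c_i}$ satisfies $M(z)=1+\sum_ic_i\log M(z_i)$, and
$$U(M(z))=I+U(\widehat\ell\,)=I+qE_{0,m}.$$
This matrix has integer entries, so $q\in\Z$.
\end{proof}

\section{Local limit theorem for hidden words}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We first check admissibility. Suppose that $w$ is not a palindrome of even length, and take $d=m$. By Theorem \ref{thm.DT}, $\ip{w}{\ell}\neq0$ for some Lie monomial $\ell$ of degree $m$. By (M1), the corresponding commutator $z\in F_m$ satisfies $U(M(z))=I+\ip{w}{\ell}E_{0,m}$, and $M$ is trivial on $F_{m+1}$. Proposition \ref{prop.profile} applies with the factor $w$.

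Suppose that $w$ is a palindrome of even length, and take $d=m-1$. As $m\geq4$, we have $d>2m/3$. Proposition \ref{prop.pal} provides $z\in F_d$, and $U\circ M$ is trivial on $F_{d+1}$ by (M1) and \eqref{eq.kill}. The factor $w'$ has odd length, and it is not a power of a letter because $w_m=w_1$. It is therefore supported, and Proposition \ref{prop.profile} applies again.

In both cases, after inverting $z$ if necessary, $U(M(z))=I+q_1E_{0,m}$ with $q_1\geq1$. By \eqref{eq.shift}, $w$ is admissible with modulus $q_1$. Moreover the integer $q$ of the statement exists, and it divides $q_1$. In view of Theorem \ref{thm.general}, it remains to prove that
\begin{equation}\label{eq.last}
 q_1\,\PP(Z_n\equiv k\bmod q_1)=\rho_w(k)+O(e^{-cn}).
\end{equation}

Let $G$ be the reduction of $M(F)$ modulo $q_1$. By \eqref{eq.mix}, the probability in \eqref{eq.last} is within $O(e^{-cn})$ of the proportion of elements of $G^{(n)}$ on which $Z\equiv k\bmod q_1$. Choose a letter $b\neq w_1$. Left multiplication by $1+b$ maps $G^{(n)}$ bijectively onto $G^{(n+1)}$, and it does not change the coefficient of $w$. So our proportion does not depend on $n$, and it equals the corresponding proportion $\pi_k$ in the whole of $G$.

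Multiplication by an element whose matrix is $I+qE_{0,m}$ permutes $G$ and adds $q$ to $Z$. Hence $\pi_{k+q}=\pi_k$, and $(q_1/q)\,\pi_k$ is the proportion of elements of $G$ on which $Z\equiv k\bmod q$. Finally, $U$ induces a surjective homomorphism $G\to G_w$, which carries the uniform law to the uniform law. Therefore $q_1\pi_k=\rho_w(k)$.

This proves \eqref{eq.last}, and hence \eqref{eq.main}. Assertions (i) and (ii) follow, since every residue class modulo $q$ contains an integer within distance $q$ of $\mu_n$.
\end{proof}

\begin{rem}\label{rem.modulus}
(a) One need not know the least $q$. Let $q_1\geq1$ be any integer with $I+q_1E_{0,m}\in\Gamma_w$, and let $Q$ be a positive multiple of $q_1$. By the argument above, $\rho_w(k)/q_1$ is the probability that $Z\equiv k\bmod q_1$ at a uniform element of the reduction of $M(F)$ modulo $Q$. Our proof constructs such a $q_1$, so $\rho_w$ is computable.\medskip

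(b) Suppose that some letter of $w$ differs from the letters adjacent to it. Repeating this letter $k$ times produces a text with exactly $k$ occurrences of $w$. Hence $\rho_w>0$ everywhere, and $\PP(Z_n=k)\asymp n^{-m+1/2}$ for \emph{every} integer $k=\mu_n+O(\sigma_n)$.
\end{rem}

\section{Examples}\label{sec.examples}

We compute $\rho_w$ for two infinite families and for two further short words.

\begin{ex}[\textbf{Lyndon words}]
Let $m\geq2$ and let $w$ be a Lyndon word for some ordering of $\A$, that is, a word strictly smaller than all its proper suffixes. Then $w$ has coefficient $1$ in its standard bracketing \cite[Theorem 5.1]{Reu}. By (M1), a product of commutators of length $m$ has matrix $I+E_{0,m}$. So $q=1$, and the classical local limit theorem holds, with error $O(n^{-1/2})$. This covers the words $a^ib^j$ and all the words whose first letter does not occur again.
\end{ex}

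\begin{ex}[\textbf{The words $a^iba^j$}]
Let $i,j\geq1$ and $q_1=\binom{i+j}{i}$. The coefficient of $w=a^iba^j$ in $(\ad a)^{i+j}b$ is $\pm q_1$, so Remark \ref{rem.modulus}(a) applies; we take $Q=m!\,q_1$.

Consider a text with $N$ letters $a$. A letter $b$ preceded by $t$ of them belongs to $\binom ti\binom{N-t}j$ occurrences of $w$. The polynomial identity
$$\binom ti\binom{N-t}j=\sum_{s=0}^j(-1)^sc_s(N)\binom t{i+s},\qquad c_s(N)=\binom{i+s}i\binom{N-i-s}{j-s},$$
gives the following extension of \eqref{eq.aba}:
$$\#w=\sum_{s=0}^j(-1)^sc_s(N)\;\#(a^{i+s}b).$$
The residue of $c_s(N)$ modulo $q_1$ depends only on $N$ modulo $Q$.

Now take a uniform element of the reduction of $M(F)$ modulo $Q$; every such element is the image of a text. Left multiplication by $M(a^tba^{-t})$ fixes $N$ and adds $\binom t{i+s}$ to the coefficient of $a^{i+s}b$. For $t=i,\ldots,i+j$ these increments form a unitriangular basis of $\Z^{j+1}$. Hence, given the uniform residue $N$, those $j+1$ coefficients are jointly uniform. So $\#w$ is uniform, modulo $q_1$, on the multiples of
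$$g(N)=\gcd\big(c_0(N),\ldots,c_j(N)\big),$$
which divides $c_j(N)=q_1$. We conclude that
$$\rho_w(k)=\frac1Q\sum_{N=0}^{Q-1}g(N)\,\mathbf 1_{\{g(N)\text{ divides }k\}}.$$
For $N=i+j-1$ we have $c_s(N)=0$ for all $s<j$, and $g(N)=q_1>1$. Thus $\rho_w(0)>1$: \emph{the classical local limit theorem fails for every word $a^iba^j$ with $i,j\geq1$.}

For $w=aba$ we have $g(N)=\gcd(N-1,2)$, so $\rho_w$ equals $3/2$ on the even integers and $1/2$ on the odd ones, as predicted in Example \ref{ex.intro}. For $w=aaba$ it equals $5/3$ on the multiples of $3$ and $2/3$ elsewhere.
\end{ex}

\begin{ex}[\textbf{The words $abba$ and $abab$}]
For $w=abba$, take $\ell=[a,[a,b]]=aab-2\,aba+baa$ in Section \ref{sec.pal}. Formula \eqref{eq.contract} gives $\ip{w}{\widehat\ell\,}=1$. So $q=1$ and $\rho_w\equiv1$, although $w$ occurs in no Lie polynomial.

The word $w=abab$ has coefficient $-2$ in $[a,[b,[b,a]]]$, so we may work modulo $2$. Write $(I+N_a)(I+N_b)=I+S$. All the superdiagonal entries of $S$ equal $1$, whence $(I+S)^4\equiv I+S^4=I+E_{0,4}\bmod2$. The corner entry is therefore equidistributed modulo $2$, and again $\rho_w\equiv1$.
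\end{ex}

\section{Appendix: The characteristic function near the origin}

We return to a general admissible kernel $h$, and we use the decomposition of Hoeffding \cite{Hoef}.

\begin{proof}[Proof of Lemma \ref{lem.gauss}]
Set $Y_i=X_i-p\in\RR$ and expand $\prod_i\big((1+p)+Y_i\big)$. This gives $Z_n=\sum_SZ_S$, where $S$ runs over the subsets of $\{1,\ldots,n\}$ with at most $m$ elements, and $Z_S$ is the term in which $Y_i$ is selected exactly for $i\in S$. The variable $Z_S$ depends only on $(X_i)_{i\in S}$, has mean zero in each of these letters separately, and is $O(n^{m-|S|})$. In particular the $Z_S$ are orthogonal, and $Z_\emptyset=\mu_n$.

We have $Z_{\{i\}}=n^{m-1}f_{Y_i}(i/n)+O(n^{m-2})$, and the sets with $|S|\geq2$ contribute $O(n^{2m-2})$ to the variance. Therefore
$$\sigma_n^2\sim n^{2m-1}\int_0^1\sum_ap_a\,f_{a-p}(t)^2\dd t.$$
The integral is positive, because some $f_{a-b}=f_{a-p}-f_{b-p}$ is non-zero by (A.2).

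Put $W_S=Z_S/\sigma_n=O(n^{1/2-|S|})$, and write $W=\Lambda+R$, where $\Lambda=\sum_iW_{\{i\}}$ and $R=\sum_{|S|\geq2}W_S$. We claim that
\begin{equation}\label{eq.moments}
 \E R^2=O(n^{-1}),\qquad\E R^4=O(n^{-2}).
\end{equation}
The first bound follows from orthogonality. For the second, $\E[W_{S_1}\cdots W_{S_4}]$ vanishes unless each index which occurs belongs to at least two of the sets. If the total size of the sets is $s\geq8$, there are $O(n^{s/2})$ such quadruples, and each contributes $O(n^{2-s})$. This proves the claim.

In particular $\E\Lambda^2=1+O(1/n)$. For $|t|\leq C_0n^{0.2}$ we have
\begin{equation}\label{eq.single}
 \E e^{\ii tW_{\{i\}}}=\exp\Big(-\frac{t^2}2\,\E W_{\{i\}}^2+O(|t|^3n^{-3/2})\Big).
\end{equation}
Consequently, for large $n$,
\begin{equation}\label{eq.product}
 \prod_{i\notin S}\big|\E e^{\ii tW_{\{i\}}}\big|\leq e^{-t^2/4}\qquad\text{whenever }|S|\leq3m.
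\end{equation}

Let first $|t|\leq\log n$. By \eqref{eq.moments},
$$\E e^{\ii tW}=\E e^{\ii t\Lambda}+\ii t\,\E[Re^{\ii t\Lambda}]+O(t^2/n).$$
By \eqref{eq.single}, the first term is $e^{-t^2/2}\big(1+O((1+|t|)^3n^{-1/2})\big)$. Since $W_S$ has mean zero in each of its letters,
$$\E[W_Se^{\ii t\Lambda}]=\E\Big[W_S\prod_{i\in S}\big(e^{\ii tW_{\{i\}}}-1\big)\Big]\prod_{i\notin S}\E e^{\ii tW_{\{i\}}}.$$
For $|S|=s$ this is $O(n^{1/2-3s/2}|t|^se^{-t^2/4})$, by \eqref{eq.product}. Summing over the sets with $2\leq s\leq m$, we get
$$\big|\E e^{\ii tW}-e^{-t^2/2}\big|\leq Cn^{-1/2}(1+|t|)^{m+1}e^{-t^2/4}+Ct^2/n.$$
The integral of the right-hand side over $|t|\leq\log n$ is $O(n^{-1/2})$.

Let now $\log n<|t|\leq C_0n^{0.2}$. Replace $e^{\ii tR}$ by its Taylor polynomial of degree three. By \eqref{eq.moments}, this changes $\E e^{\ii tW}$ by $O(t^4n^{-2})=O(n^{-1.2})$. The Taylor polynomial is a sum of at most $n^C$ terms, each bounded by $n^C$ and depending on at most $3m$ letters. By \eqref{eq.product}, its product with $e^{\ii t\Lambda}$ has expectation $O(n^{2C}e^{-t^2/4})$, which is negligible. So is $e^{-t^2/2}$. Hence this range contributes $O(n^{-1})$ to the integral, and the lemma is proved.
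\end{proof}

\end{document}
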